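\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[Galois groups of Gaussian hypergeometric series]{Gaussian hypergeometric series at $\pm1$ and their Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n=1,2,3,5$, the value of Greene's function ${}_{n+1}F_n(1)$ is given by Fourier coefficients of modular forms, and these evaluations lie behind several well-known supercongruences. We prove that there is no such evaluation for any other $n$. For every $n\ge 3$, we show that the principal factor of the Galois representation attached to ${}_{n+1}F_n((-1)^{n+1})$ has Zariski dense image in a full symplectic or orthogonal similitude group. This confirms a prediction of Roberts and Rodriguez Villegas about the Hodge gaps which govern supercongruences. The proof compares wild inertia at $2$ with the Hodge filtration modulo $2$.
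\end{abstract}

\maketitle

\section{Introduction}

Greene \cite{G} introduced hypergeometric functions over finite fields in the 1980s. The most studied member of his family has all upper parameters equal to the quadratic character $\phi$ of $\F_p$, $p$ an odd prime, and all lower parameters trivial. For $\lambda\in\F_p^*$ it is given by
\begin{equation}\label{def}
p^n\,{}_{n+1}F_n(\lambda)=\frac1{p-1}\sum_\chi J(\phi,\chi)^{n+1}\bar\chi(\lambda)
=\sum_{x_1\cdots x_{n+1}=\lambda}\phi\bigl((1-x_1)\cdots(1-x_{n+1})\bigr),
\end{equation}
where $J$ is the Jacobi sum. Four evaluations at $\lambda=1$ are known \cite{G}, \cite{O}, \cite{AO}, \cite{FOP}:
\begin{equation}\label{known}
\begin{aligned}
p\,{}_2F_1(1)&=-\phi(-1), & p^3\,{}_4F_3(1)&=-a(p)-p,\\
p^2\,{}_3F_2(1)&=c(p), & p^5\,{}_6F_5(1)&=-b(p)-p\,a(p)-\phi(-1)p^2.
\end{aligned}
\end{equation}
Here $c(p)$ is the $p$th coefficient of $\eta(4z)^6$, and $a(p)$, $b(p)$ are those of the newforms of level $8$ and weights $4$, $6$. Each evaluation has led to a supercongruence for a truncated hypergeometric series \cite{Mo}, \cite{A}, \cite{Ki}, \cite{OSZ}. Osburn and Schneider \cite{OS} related (\ref{def}) to truncated series modulo $p^3$ for every $n$. It is therefore natural to ask whether the list (\ref{known}) continues and, if it does not, what takes the place of the modular forms.

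Roberts and Rodriguez Villegas \cite{RV1} recast this question in terms of motives. They conjectured that the depth of a supercongruence is given by the first gap in the Hodge numbers of a certain simple factor of a hypergeometric motive. For $\lambda=(-1)^{n+1}$ this gap is $3$ when $n=3$ and $5$ when $n=5$. On numerical evidence, they predicted that it is $2$ for all $n\ge6$. In this paper we determine that factor, and its Galois group, for all $n\ge 3$.

We first fix some notation. Put $d=n+1$ and let $\lambda\in\{1,(-1)^d\}$. Consider the smooth affine variety over $\Q$
\[
Y_\lambda:\qquad x_1\cdots x_d=\lambda,\qquad y^2=(1-x_1)\cdots(1-x_d)\ne0 .
\]
Let $H$ be the part of $H^n(Y_{\lambda,\overline\Q},\Q_2)$ on which $y\mapsto-y$ acts by $-1$, and let $M=W_nH$ be its part of weight $n$. The trace of Frobenius at $p$ on $M$ is $(-1)^np^n\,{}_{n+1}F_n(\lambda)$, apart from a term $\pm p^{(n-1)/2}$ when $n$ is odd. If $\lambda=(-1)^d$, then $Y_\lambda$ has the involution $\iota(x_i,y)=(1/x_i,y)$. We write
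\[
M=A\oplus B,
\]
where $\iota$ acts by $(-1)^n$ on $A$ and by $-(-1)^n$ on $B$. Our main result is as follows.

\begin{thm}\label{main}
Let $n\ge3$.
\begin{enumerate}
\item If $\lambda=(-1)^{n+1}$, then the Zariski closure of the image of $\mathrm{Gal}(\overline\Q/\Q)$ in $\mathrm{GL}(A)$ is the full similitude group
\[
\mathrm{GSp}_{2\lfloor (n+1)/4\rfloor}\quad\text{for $n$ odd},\qquad\qquad
\mathrm{GO}_{(n+2)/2}\quad\text{for $n$ even}.
\]
\item If $\lambda=(-1)^{n+1}$ and $n+1$ is not a power of $2$, then $B$ is absolutely irreducible.
\item If $\lambda=1$ and $n$ is even, then $M$ is absolutely irreducible of dimension $n$.
\end{enumerate}
\end{thm}

The motivic Galois group of $A$ lies between the Zariski closure and the similitude group, so it is determined as well. As an application, we answer the questions above.

\begin{cor}\label{cor}
\begin{enumerate}
\item Let $n\ge1$. There is a finite expansion
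\[
p^n\,{}_{n+1}F_n(1)=\sum_i c_i\,p^{k_i}a_i(p)\qquad\text{for almost all $p$},
\]
with $c_i\in\mathbb C$, $k_i\in\mathbb Z$, and each $a_i$ a Dirichlet character or the coefficient sequence of a newform, if and only if $n\in\{1,2,3,5\}$.
\item If $n\ge7$, then no polynomial in $p$ and finitely many such $a_i(p)$ agrees with $p^n\,{}_{n+1}F_n((-1)^{n+1})$ for almost all $p$.
\item If $\lambda=(-1)^{n+1}$, then the Hodge gap of \cite{RV1} equals $2$ for every $n\ge6$.
\end{enumerate}
\end{cor}

For an individual small $n$, such statements can be checked by computing Frobenius polynomials (see \cite{RV2}). The usual uniform arguments use tame inertia at a prime dividing $\lambda$ or $\lambda-1$, but here $M$ is unramified at every odd prime. Our results do not cover $\lambda=-1$ with $n$ odd, or $B$ when $n+1$ is a power of $2$, and we do not determine the groups in parts (2) and (3) of the theorem.

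The proof takes place at the prime $2$. Modulo $2$, the function $\prod(1-x_i)$ has a critical point at $(\xi,\dots,\xi)$ for each $d$th root of unity $\xi\neq1$. Each of them contributes an irreducible representation of wild inertia. Under reduction modulo $2$, the Hodge filtration becomes the filtration of polynomials by degree, and a class which misses a given contribution reduces to a polynomial vanishing at the corresponding point. A proper subrepresentation would produce a polynomial with too many zeros.

We rely on the Hyodo--Kato theory of Colmez and Nizio\l{} \cite{CN1}. The reduction of the double covers in Section 5 follows the method of Lehr and Matignon \cite{LM}. Covers of a very similar shape, with extraspecial wild monodromy, were studied by Chr\'etien and Matignon \cite{CM}.

Section 2 collects what we need about $M$ and about inertia. Theorem \ref{main} is proved in Section 3 and Corollary \ref{cor} in Section 4. One explicit computation with curves, Proposition \ref{discs}, is postponed to Section 5.

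\section{Preliminaries}

We begin with results of Katz \cite[Theorems 5.3.1 and 8.4.2]{K}. A superscript $-$ denotes the part on which $y\mapsto -y$ acts by $-1$.

\begin{prop}\label{katz}
For $t\in\mathbb G_m$, the spaces $H^i_c(Y_t)^-$ vanish if $i\ne n$. For $i=n$ they form a sheaf which is lisse of rank $d$ and pure of weight $n$ away from $t=1$. Its stalk at $1$ is the space of invariants of the local monodromy, which is a reflection for $d$ odd and a transvection for $d$ even. The corresponding $\mathcal D$-module is the irreducible module defined by $\theta^d-t(\theta+\frac12)^d$, where $\theta=t\,d/dt$.
\end{prop}

Thus $\dim H=d$ if $\lambda=-1$ and $\dim H=d-1$ if $\lambda=1$. We have $M=H$ for $n$ even, while for $n$ odd $H/M$ is a line of weight $n+1$. The space $M$ is the image of $H^n(\overline Y)^-$ for an equivariant smooth projective compactification $\overline Y$ of $Y_\lambda$. A polarization therefore gives each of $M$, $A$ and $B$ a nondegenerate $(-1)^n$-symmetric pairing with values in $\Q_2(-n)$.

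We now describe the Hodge filtration $F$ on the de Rham realization $M_\dR$. Put
\[
\omega=\frac1y\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n},\qquad S=\frac1{1-x_1},\qquad
j_0=\begin{cases} n&\text{if }\lambda=-1,\\ \lfloor n/2\rfloor-1&\text{if }\lambda=1.\end{cases}
\]

\begin{lem}\label{hodge}
Let $n\geq 3$.
\begin{enumerate}
\item For $0\le j\le j_0$, the classes $\omega,S\omega,\dots,S^j\omega$ form a basis of $F^{n-j}M_\dR$. The jumps of $F$ are simple, and they form the set $\{j,\,n-j: 0\le j\le j_0\}$.
\item If $\lambda=(-1)^d$, then the jumps with $j$ even belong to $A$ and those with $j$ odd belong to $B$. Moreover $\omega\in A_\dR$, and $(2S-1)\omega\in B_\dR$ if $j_0\ge1$.
\item The image of $\mathrm{Gal}(\overline\Q/\Q)$ in $\mathrm{GL}(M)$ is a pro-$2$ group.
\end{enumerate}
\end{lem}

\begin{proof}
The class $\omega$ generates the $\mathcal D$-module of Proposition \ref{katz}. Hence $H_\dR$ is spanned by the $\theta^j\omega$, and these satisfy
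\[
\bigl(\theta^{k+d}-\lambda(\theta+1)^k(\theta+\tfrac12)^d\bigr)\omega=0\qquad(k\ge0).
\]
This polynomial in $\theta$ has degree exactly $k+\dim H$, so the $\theta^j\omega$ with $j<\dim H$ form a basis. Since $\theta(S^j\omega)=(j+\frac12)(S^{j+1}-S^j)\omega$, so do the $S^j\omega$ with $j<\dim H$.

Choose a smooth projective toric compactification of $x_1\cdots x_d=\lambda$ on which every $x_i$ is a morphism to $\mathbb P^1$. If $\lambda=1$, blow up the point $(1,\dots,1)$. Any $n$ of the $x_i$ form a basis of the characters of the torus. It follows that the boundary, the divisors $x_i=1$ and the exceptional divisor have normal crossings.

In a logarithmic frame, $\omega$ has order $\ge0$ along the toric boundary, $\frac12$ along $x_i=1$, and $\frac d2-1$ along the exceptional divisor. So for $j\le j_0$ the form $S^j\omega$ is logarithmic except for an extra pole of order $j$ along the smooth divisor $x_1=1$. By the comparison of the Hodge and pole order filtrations (\cite[II.3.13]{D}; see \cite{EV} for cyclic covers), its class lies in $F^{n-j}H_\dR=F^{n-j}M_\dR$.

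For a fibre $t\ne1$, this argument gives $\dim F^{n-j}\ge j+1$ for all $j\le n$, and Hodge symmetry forces equality. At $t=1$, the space $H^n_c(Y_1)^-$ is a substructure of the limit mixed Hodge structure, so its jumps are again simple. Symmetry and the dimension of $M$ now give (1).

Part (2) follows from $\iota^*\omega=(-1)^n\omega$, $\iota^*S=1-S$ and Hodge symmetry.

For (3), the $L$-function of the sum (\ref{def}) is congruent modulo $2$ to the zeta function of $\{x_1\cdots x_d=\lambda,\ x_i\ne1\}$. The number of points of this variety is a polynomial in the size of the field. Hence all Frobenius eigenvalues on $M$ reduce to $1$, and the residual representation is unipotent.
\end{proof}

Let $C$ be the completion of $\overline\Q_2$, with valuation $\ord$ normalized by $\ord 2=1$, and write $M_C=M_\dR\otimes C$. Inertia at $2$ acts linearly on $M_C=D_{\mathrm{pst}}(M)\otimes C$ through a finite quotient \cite{Fo}. The next result lets us study this action on small analytic pieces of $Y_\lambda$. See \cite[Theorem 1.1]{CN1} and its construction from semistable models, together with the comparison theorem for proper varieties \cite{Be}, \cite{CN2}.

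\begin{prop}\label{hk}
Let $X$ be a smooth affinoid or proper dagger variety over a finite extension $L$ of $\Q_2$. The spaces $H^i_\dR(X_C)$ are finite dimensional and Hausdorff. The inertia group of $L$ acts on them $C$-linearly and functorially in $X$.
\begin{enumerate}
\item If $X$ is projective, this is the action on $D_{\mathrm{pst}}(H^i_{\text{\rm\'et}})\otimes C$.
\item If $X$ is an affinoid with potentially good reduction, this is the action on Monsky--Washnitzer cohomology through automorphisms of the reduction.
\end{enumerate}
\end{prop}

One of our pieces is the dagger affinoid
\[
Z:\qquad y_0^2=1+u_1v_1+\dots+u_hv_h,\qquad \ord u_i\ge1,\quad \ord v_i\ge1 .
\]
The substitution $y_0=1+2Y$ shows that $Z$ has good reduction over $\Q_2$, so inertia acts trivially on its cohomology. For multi-indices $\mathbf k$, $\mathbf l$, define
\[
I\Bigl(\sum a_{\mathbf k\mathbf l}u^{\mathbf k}v^{\mathbf l}\Bigr)=\sum_{\mathbf k}c_{\mathbf k}a_{\mathbf k\mathbf k},
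\qquad c_{\mathbf k}=\frac{(-1)^{|\mathbf k|}\,\mathbf k!}{(h+\frac12)_{|\mathbf k|}},
\]
where $(x)_k$ is the rising factorial.

\begin{lem}\label{gauss}
The rule $f\,du\,dv/y_0\mapsto I(f)$ defines a linear form on $H^{2h}_\dR(Z)^-$. If $f$ has integral coefficients, then $I(f)\equiv f(0)\pmod 2$.
\end{lem}

\begin{proof}
We have $\ord c_{\mathbf k}=|\mathbf k|+\ord \mathbf k!=2|\mathbf k|-O(\log|\mathbf k|)$. This gives the congruence, and also continuity on overconvergent functions. It remains to show that $I$ kills $y_0^2\,\partial f/\partial u_i+\frac12v_if$, and likewise with $u$ and $v$ exchanged. Only the monomials $f=u_i(uv)^{\mathbf k}$ contribute. For these the condition is
\[
(k_i+1)\Bigl(c_{\mathbf k}+\sum_jc_{\mathbf k+\mathbf e_j}\Bigr)+\tfrac12c_{\mathbf k+\mathbf e_i}=0,
\]
which follows from $c_{\mathbf k+\mathbf e_j}=-c_{\mathbf k}(k_j+1)/(h+\frac12+|\mathbf k|)$.
\end{proof}

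From now on, write
\[
d=qm,\qquad q\text{ a power of }2,\qquad m\text{ odd}.
\]
Let $\cO$ be the ring of integers of a sufficiently large finite unramified extension of $\Q_2$, and write $[x]$ for Teichm\"uller representatives. Put $K=\cO[\frac12](\mu_q)$ and let $P$ be the wild inertia group of $K$. We attach a representation $\rho_\xi$ of $P$ to each $\xi\in\mu_m\setminus\{1\}$. If $\lambda=-1$ or $q\ge4$, we also attach one to $\xi=1$.

For $d$ odd, $\rho_\xi$ is the quadratic character by which $P$ acts on $\sqrt{1-\lambda\xi}$.

\begin{lem}\label{odd}
Let $d$ be odd. If $\lambda=1$, the $\rho_\xi$ are distinct. If $\lambda=-1$, then $\rho_\xi=\rho_\eta$ only for $\eta=\xi^{\pm1}$, and $\rho_1$ is not in the group generated by the other $\rho_\xi$.
\end{lem}

\begin{proof}
Square classes of $\Q_2^{\mathrm{nr}}$ inject into the characters of $P$. The square class of a unit $[x](1+2b)$ corresponds exactly to $b$ modulo $2$. For $\xi\ne1$ we have $[1+\xi]\equiv(1+\xi^{1/2})^2\pmod4$. This gives $b^2\equiv\xi/(1+\xi)$ for $1-\xi$, and $b^2\equiv\xi/(1+\xi)^2$ for $1+\xi$. Finally, $\rho_1$ belongs to $\sqrt2$, whereas the other characters belong to units.
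\end{proof}

For $d$ even we need a definition. Let $r\ge2$ be a power of $2$, and let $\Tr$ be the absolute trace of $\F_{r^2}$. The quadratic form
\[
Q(x)=\Tr_{\F_r/\F_2}(x^{r+1})\qquad(x\in\F_{r^2})
\]
has the nondegenerate polar form $\langle x,x'\rangle=\Tr(x^rx')$. Given a surjective homomorphism $\beta:P\to\F_{r^2}$, we say that an $r$-dimensional representation $\rho$ of $P$ has \emph{type $\beta$} if $\ker\beta$ acts by $\pm1$ and
\[
\rho(\sigma)^2=(-1)^{Q(\beta(\sigma))}\qquad(\sigma\in P).
\]
In that case $\rho(\sigma)$ and $\rho(\sigma')$ commute up to the sign $(-1)^{\langle\beta(\sigma),\beta(\sigma')\rangle}$. The $r^2$ operators $\rho(\sigma)$, $\sigma\in P/\ker\beta$, are then eigenvectors for conjugation with distinct characters, and so they form a basis of $\mathrm{End}(\rho)$. Thus $\rho$ is irreducible and self-dual, and $\rho\otimes\rho$ is a sum of characters. By the same argument, a tensor product of representations of types $\beta$ and $\beta'$ is irreducible whenever $(\beta,\beta')$ is surjective.

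\begin{prop}\label{discs}
Let $d$ be even and $\xi\in\mu_m$. Put $r=q$ if $\xi\ne1$. If $\xi=1$, assume $q\ge4$ and put $r=q/2$. In $\cO[[\tau]]$, define
\begin{equation}\label{gdef}
w=\xi^{-1}(1+\tau)^{1/m},\qquad g=1-\frac{w^d-1}{w-1}.
\end{equation}
There is a closed disc in $\{\ord\tau>0,\ w\neq 1\}$, defined over a tame extension of $K$, over which the cover $\cC_\xi:y_1^2=g$ is \'etale and has potentially good reduction. The representation $\rho_\xi=H^1_\dR(\cC_{\xi,C})^-$ has dimension $r$ and some type $\beta_\xi$. Moreover:
\begin{enumerate}
\item Conjugation by the inertia group of $K$ multiplies $\beta_\xi$ by elements of $\mu_{r+1}$, and all of them occur.
\item There is an injective additive map $\kappa:\overline\F_2\to\mathrm{Hom}(P,\F_2)$, independent of $\xi$, with the following property. For each $\xi\ne1$ there is an $\alpha_\xi\in\overline\F_2$ such that
\[
\alpha_\xi^{q+1}=\frac{\xi}{(1+\xi)^2}\qquad\text{and}\qquad \Tr(\nu\beta_\xi)=\kappa(\nu\alpha_\xi)\quad\text{for all }\nu\in\F_{q^2}.
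\]
\end{enumerate}
\end{prop}

We prove this in Section 5. It has the following consequences.

\begin{lem}\label{even}
Let $d$ be even and $\xi,\eta\in\mu_m\setminus\{1\}$.
\begin{enumerate}
\item If $Q\circ\beta_\xi=Q\circ\beta_\eta$, in particular if $\rho_\xi\cong\rho_\eta$, then $\eta=\xi^{\pm1}$.
\item Either $\rho_\xi\otimes\rho_\eta$ is irreducible, or its constituents have dimension at most $q$.
\item If $q\ge4$, then $\rho_1\otimes\rho_\xi$ is irreducible and determines $\{\xi^{\pm1}\}$.
\item If $q=2$ and $\eta\ne\xi^{\pm1}$, then $\rho_\xi\otimes\rho_\eta$ is irreducible and determines $\{\xi^{\pm1},\eta^{\pm1}\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $Q$ is nondegenerate, $\beta_\xi$ and $\beta_\eta$ have the same kernel. So $\alpha_\eta=\nu\alpha_\xi$ and $\beta_\eta=\nu\beta_\xi$ for some $\nu\in\F_{q^2}^*$. The identity $Q(\nu x)=Q(x)$ forces $\nu^{q+1}=1$, and hence $\xi/(1+\xi)^2=\eta/(1+\eta)^2$ in $\overline\F_2$.

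(2) If the lines $\F_{q^2}\alpha_\xi$ and $\F_{q^2}\alpha_\eta$ differ, then $(\beta_\xi,\beta_\eta)$ is surjective. Otherwise a subgroup of index $q^2$ acts by scalars.

(3) A nontrivial character factoring through both $\beta_1$ and $\beta_\xi$ would have an orbit under inertia of size $q/2+1$ and also of size $q+1$. So $(\beta_1,\beta_\xi)$ is surjective. The action of squares on $\rho_1\otimes\rho_\xi$ determines $Q\circ\beta_\xi$, and (1) applies.

(4) Here $\alpha_\xi^3\ne\alpha_\eta^3$, so the two $\F_4$-lines differ and the product is irreducible. It determines the plane $\F_4\alpha_\xi+\F_4\alpha_\eta$, which corresponds to the characters trivial on the elements acting by scalars. The action of squares, transported by the commutator pairing, gives the function $\nu\alpha_\xi+\nu'\alpha_\eta\mapsto\nu^3+\nu'^3$ on this plane. This function equals $1$ exactly at the nonzero points of the two lines.
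\end{proof}

\section{Proof of Theorem \ref{main}}

We first restrict classes in $M_C$ to neighbourhoods of the critical points. A bar denotes reduction modulo the maximal ideal of $\cO_C$.

\begin{lem}\label{res}
For each $\xi$ for which $\rho_\xi$ is defined, there is a nonzero $P$-equivariant map $\res_\xi:M_C\to\rho_\xi$. If $\xi\ne1$, $R\in\cO_C[S]$ has degree at most $j_0$, and $\res_\xi(R(S)\omega)=0$, then
\begin{equation}\label{divides}
\Bigl(S-\frac1{1-\bar\xi}\Bigr)^{q}\quad\text{divides}\quad\overline R(S).
\end{equation}
\end{lem}

\begin{proof}
Let $e=2h+1$ be the odd one of $d$ and $d-1$. If $d$ is odd, put $\Lambda=\cO$ and $t=\lambda\xi$. If $d$ is even, put $\Lambda=\cO[[\tau]]$, $t=1/w$ and $x_d=t^{-e}$, with $w$ as in (\ref{gdef}). In both cases substitute
\[
x_i=t+(1-t)z_i\qquad(1\le i\le e).
\]
Let $\mathsf e_k$ be the elementary symmetric functions of the $z_i$. We have $x_1\cdots x_d=\lambda$ on the smooth formal hypersurface
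\[
\sum_{k\ge1}(t^{-1}-1)^{k-1}\mathsf e_k=0
\]
over $\Lambda$, and on it $\prod(1-z_i)=1+t^{-1}\mathsf e_2+(\text{terms of degree}\ge3)$.

The polar form of $\mathsf e_2$ on $\mathsf e_1=0$ has determinant $e$, which is a unit. So $t^{-1}\mathsf e_2$ is a split quadratic form over $\Lambda$, as $\cO$ is large, and the higher terms can be removed degree by degree. We obtain coordinates $u_1,v_1,\dots,u_h,v_h$ over $\Lambda$, centred at $z=0$, such that $\prod(1-z_i)=1+\sum u_iv_i$. The equation for $y$ becomes
\[
y^2=(1-t)^{2\lfloor d/2\rfloor}\,g\,\Bigl(1+\sum u_iv_i\Bigr).
\]
Here $g=1-t$ for $d$ odd, and $g=(1-t^{-e})/(1-t)$ is the function (\ref{gdef}) for $d$ even.

For $d$ odd, let $\cC_\xi$ be the pair of points $y_1^2=g$. In both cases, setting $y=(1-t)^{\lfloor d/2\rfloor}y_1y_0$ defines a morphism $\cC_\xi\times Z\to Y_\lambda$ over a tame extension of $K$. Pull back along this morphism, use the K\"unneth formula, and apply $I$ to the second factor. This defines $\res_\xi$ on $H_\dR\otimes C$. It is $P$-equivariant on $M_C$ by Proposition \ref{hk}, applied to $\cC_\xi\times Z\to\overline Y$.

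The pullback of $\omega$ is a power of $1-t$, times a unit of $\Lambda[[u,v]]$, times $du\,dv/(y_0y_1)$, with a further factor $d\tau$ when $d$ is even.

Suppose first that $\xi\ne1$. Then $1-t$ is a unit and $S\in\Lambda[[u,v]]$. By Lemma \ref{gauss}, $\res_\xi(R(S)\omega)$ is the class of $f/y_1$ or $f\,d\tau/y_1$, where $f\in\Lambda\otimes\cO_C$ satisfies
\begin{equation}\label{fbar}
\bar f=(\text{unit})\cdot\overline R\Bigl(\frac1{1-t}\Bigr).
\end{equation}
For $d$ odd, this proves (\ref{divides}).

For $d$ even, put $\nabla=2\,d/d\tau-g'/g$, so that the forms $(\nabla f)\,d\tau/y_1$ are exact. Modulo $2$ we have $g\equiv1+\tau^q/(w-1)$, so $\nabla$ reduces to multiplication by $\tau^q$ times a unit. By $2$-adic completeness,
\[
\Lambda=\nabla\Lambda\oplus\bigoplus_{0\le i<q}\cO\,\tau^i,
\]
and modulo $2$ the projection onto the second summand is truncation modulo $\tau^q$. Polynomials are dense in the functions on a closed disc, so the $q$ forms $\tau^id\tau/y_1$ span $\rho_\xi$. Since $\dim\rho_\xi=q$, they form a basis. Hence $\res_\xi(R(S)\omega)=0$ implies that $\tau^q$ divides $\bar f$. The derivative of $1/(1-t)$ with respect to $\tau$ is a unit, so (\ref{divides}) follows from (\ref{fbar}). In both parities, taking $R=1$ shows that $\res_\xi\ne0$.

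Now let $\xi=1$. For $d$ odd, Lemma \ref{gauss} gives $\res_1(\omega)\ne0$. For $d$ even, it shows that $\res_1(\omega)$ is the class of a form with no zero on $\cC_1$. Since $x_d$ is a coordinate on the disc, the images of the forms $x_d^i\omega$ span $\rho_1$. As $M$ has codimension $1$ in $H$ and $\dim\rho_1\ge2$, the map $\res_1$ is nonzero on $M_C$.
\end{proof}

Let $X$ denote $A$ or $B$ if $\lambda=(-1)^d$, and let $X=M$ if $\lambda=1$ and $d$ is odd. The polynomials $1$ and $2S-1$ reduce to nonzero constants. By Lemmas \ref{hodge} and \ref{res}, every $\rho_\xi$ with $\xi\ne1$ therefore occurs in $X_C$.

We now count dimensions, using Lemmas \ref{odd} and \ref{even}(1). If $X=M$, the $d-1$ distinct characters fill $M_C$. Otherwise, choose one $\xi$ from each pair $\{\xi^{\pm1}\}$ with $\xi\neq1$. The corresponding $\rho_\xi$ are pairwise non-isomorphic and have total dimension $(d-q)/2$. The dimensions left over in $A_C$ and $B_C$ are respectively
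\[
1\text{ and }0\quad(q=1),\qquad 0\text{ and }0\quad(q=2),\qquad \tfrac q2\text{ and }\tfrac q2-2\quad(q\ge4).
\]
Since $\rho_1$ occurs in $M_C$ when $q\ne2$, it is the remainder in $A_C$. We conclude:
\begin{equation}\label{mult}
\begin{gathered}
\text{each $\rho_\xi$ with $\xi\ne1$ occurs exactly once in $X_C$, and}\\
\text{$A_C$ is the sum of the distinct $\rho_\xi$ (including $\rho_1$ if $q\neq2$).}
\end{gathered}
\end{equation}

Call a subspace of $X_C$ \emph{balanced} if the jumps of its induced Hodge filtration have mean $n/2$. The next lemma is the main step.

\begin{lem}\label{key}
There is no $P$-stable subspace $0\ne W\subsetneq X_C$ such that $W$ and $W^\perp$ are both balanced, except possibly when $X=B$ and $m=1$.
\end{lem}

\begin{proof}
If $m=1$, then $A_C=\rho_1$ is irreducible. So let $m\ge3$ and suppose that $W$ exists. Let $n-j$ and $n-j'$ be the largest jumps of $W$ and $W^\perp$. Both are at least $n/2$, so $j,j'\le\min(j_0,n/2)$. By Lemma \ref{hodge}, there are classes $R(S)\omega\in W$ and $R'(S)\omega\in W^\perp$ with $\deg R=j$ and $\deg R'=j'$. Scale $R$ and $R'$ to be integral with nonzero reductions.

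Let $\xi\ne1$. The representation $\rho_\xi$ is self-dual and occurs only once in $X_C$, and $W^\perp$ is dual to $X_C/W$. Hence $\rho_\xi$ is absent from $W$ or from $W^\perp$, and $\res_\xi$ vanishes on that subspace. By (\ref{divides}), the product $\overline R\,\overline{R'}$ has $m-1$ distinct zeros of order at least $q$. Therefore
\begin{equation}\label{count}
j+j'\ge d-q.
\end{equation}

If $X=M$, then $d-q=n>2j_0$, a contradiction.

Otherwise, consecutive jumps of $X$ differ by at least $2$. The largest jump of a balanced subspace of dimension $k$ is then at least $n/2+k-1$. Thus $j+j'\le n+2-\dim X$, and (\ref{count}) gives
\[
\dim X\le q+1.
\]
If $q=1$, then $\dim X=2$ and $W$ is a line with jump $n/2$. This is impossible, because the two jumps of $X$ are distinct and symmetric. If $q\ge2$, we note that $j,j'\le n/2<d-q$. By (\ref{divides}), each of $W$ and $W^\perp$ then contains some $\rho_\xi$ with $\xi\ne1$. So $\dim X\ge2q>q+1$, again a contradiction.
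\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W$ be a Galois-stable subspace of $X\otimes\overline\Q_2$. Its determinant is a de Rham character of $\mathrm{Gal}(\overline\Q/\Q)$, hence a power of the cyclotomic character up to a character of finite order. By purity the exponent is $-\frac n2\dim W$. So $W$ gives a balanced $P$-stable subspace of $X_C$, and the same holds for $W^\perp$. Lemma \ref{key} now proves (2) and (3), and shows that $A$ is absolutely irreducible.

We turn to (1). Let $G$ be the Zariski closure. Using the fibre functor $D_\dR\otimes C$, we regard $G_C$ as a subgroup of $\mathrm{GL}(A_C)$. It contains the image of inertia, and a cocharacter which splits the Hodge filtration \cite[IV.2]{S}. Let $\mathfrak s$ be the Lie algebra of the isometry group of $A_C$, so that $\mathfrak s=\mathrm{Sym}^2A_C$ for $n$ odd and $\mathfrak s=\bigwedge^2A_C$ for $n$ even. Put
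\[
\g=\mathfrak s\cap\mathrm{Lie}(\mathbb G_m\cdot G_C).
\]
This subalgebra is stable under inertia, and it is nonzero because the cocharacter is not scalar. A nondegenerate $\g$-stable subspace of $A_C$ is stable under the cocharacter, and so is balanced. We claim that $\g=\mathfrak s$.

Write $A_C=V_0\oplus\dots\oplus V_l$ for the decomposition (\ref{mult}), with $V_0=\rho_1$ if $q\ne2$. The $V_i$ are self-dual and pairwise non-isomorphic, hence mutually orthogonal.

\smallskip
\noindent\emph{The case $l\ge1$.} Each summand $V_0\otimes V_i$ of $\mathfrak s$ with $i\ge1$ is irreducible and occurs only once in $\mathfrak s$. For $q=1$ this follows from Lemma \ref{odd}, and for $q=2$ from Lemma \ref{even}(4). For $q\ge4$ it follows from Lemma \ref{even}(2) and (3), since $q<q^2/2<q^2$. Consequently
\[
\g=\g_0\oplus(V_0\otimes U),
\]
where $\g_0$ preserves $V_0$ and $V_0^\perp$, and $U$ is a sum of some of $V_1,\dots,V_l$. As $\g$ is a Lie algebra, $\g_0$ preserves $U$. So $V_0\oplus U$ and its orthogonal complement are nondegenerate and stable under both $\g$ and $P$. By Lemma \ref{key}, $U=V_0^\perp$. Since $V_0\otimes V_0^\perp$ generates the Lie algebra $\mathfrak s$, we get $\g=\mathfrak s$.

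\smallskip
\noindent\emph{The case $l=0$.} Now $d$ is $6$ or a power of $2$, and $A_C$ is a representation $\rho$ of dimension $r=2^k$ and some type $\beta$. The algebra $\mathfrak s$ is the sum of the lines $C\rho(\sigma)$ indexed by the $x=\beta(\sigma)$ with $Q(x)=1$, and $P$ acts on these lines by distinct characters. So $\g$ is the sum of the lines indexed by some nonempty set $\Sigma$.

By Proposition \ref{discs}(1), $\Sigma$ is stable under $\mu_{r+1}$. Taking brackets shows that it is also stable under the transvections $x'\mapsto x'+\langle x,x'\rangle x$ for $x\in\Sigma$. Let $\Gamma\subseteq O(Q)$ be the group that they generate.

Join $x,x'\in\Sigma$ by an edge when $\langle x,x'\rangle=1$. The connected components of this graph give ideals of $\g$. By Lemma \ref{hodge}(3), the component group of $G$ is a $2$-group, so elements of odd order lie in $G^\circ$ and preserve every ideal. Hence each component is stable under $\mu_{r+1}$, and therefore spans $\F_{r^2}$ over $\F_2$. Distinct components are orthogonal, so there is only one. It follows that $\Sigma$ is a single $\Gamma$-orbit and that $\Gamma$ acts irreducibly.

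McLaughlin \cite{Mc} showed that an irreducible subgroup of $\mathrm{SL}_{2k}(\F_2)$ generated by transvections is a special linear, symplectic or orthogonal group, or a symmetric group of degree $2k+1$ or $2k+2$ in its natural representation. So either $\Gamma=O(Q)$, or $k\ge3$ and $\Sigma$ is the set of transpositions in one of these symmetric groups. In the second case, a generator of $\mu_{r+1}$ acts as conjugation by a permutation of order $r+1$ whose nontrivial powers fix no transposition. Such a permutation has a cycle of length $r+1$, so $2^k+1\le2k+2$, which is false. Thus $\Gamma=O(Q)$. By Witt's theorem $\Sigma=\{x:Q(x)=1\}$, and $\g=\mathfrak s$.

\smallskip
In both cases $\mathfrak s$ is semisimple, so $G$ contains the identity component of the isometry group. The multiplier has infinite order, so $G$ contains the identity component of the similitude group. Finally, for $n$ even, Lemma \ref{odd} gives an element of $P$ which acts by $-1$ on the line $V_0$ and trivially on $V_0^\perp$. Hence $G$ is the full similitude group.
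\end{proof}

\section{Proof of Corollary \ref{cor}}

\begin{proof}
Fix an isomorphism $\mathbb C\cong\overline\Q_2$. Each function $p^{k}a_i(p)$ is the trace of Frobenius on a $2$-adic Galois representation of dimension at most $2$. By (\ref{def}) and Proposition \ref{katz}, $(-1)^np^n\,{}_{n+1}F_n(\lambda)$ is the trace of Frobenius on $H^n_c(Y_\lambda)^-$, which has $M$ as a quotient.

Suppose that there is an expansion as in (1). By the Chebotarev density theorem and the linear independence of irreducible characters, every constituent of $M$ has dimension at most $2$. If $n\ge4$ is even, this contradicts Theorem \ref{main}(3). If $n\ge7$ is odd, it contradicts Theorem \ref{main}(1), since $\dim A\ge4$. The remaining values are $n=1,2,3,5$, and for these (\ref{known}) provides the expansion.

Suppose next that there is a polynomial formula as in (2). By the same argument, $A$ is a constituent of a tensor product of representations of dimension at most $2$. Then $G$ is a quotient of a subgroup of a product of copies of $\mathrm{GL}_2$, so every simple factor of its Lie algebra is $\mathfrak{sl}_2$. For $n\ge7$, however, Theorem \ref{main}(1) gives a factor $\mathfrak{sp}_N$ with $N\ge4$ or $\mathfrak{so}_N$ with $N\ge5$.

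For (3), the gap in \cite{RV1} is the smallest positive jump of the simple factor of $M$ which has the jump $0$. By Theorem \ref{main}(1), this factor is $A$. If $n\ge6$, then $j_0\ge2$, so Lemma \ref{hodge}(2) shows that $2$ is a jump of $A$ and that $1$ is not.
\end{proof}

\section{Finding the discs and proving Proposition \ref{discs}}

In both cases of Proposition \ref{discs}, we bring $g$ into the same normal form modulo $4$. We first treat this form in general. Here $f\approx f'$ means that $f-f'$ has positive valuation, uniformly on the disc under discussion.

\begin{lem}\label{tail}
Let $L/K$ be a finite tame extension, let $r=2^k\ge2$, and let $c\in L$ satisfy $\ord c=-\delta$ with $0<\delta\le2/(r+1)$. Suppose that on the disc $\ord T\ge-\delta/r^2$ we have
\begin{equation}\label{normal}
g=\gamma^2\bigl(1+4(T^{r+1}+cT^r+E)\bigr),
\end{equation}
where $\gamma$ and $E$ are analytic over $L$, $\gamma$ is a unit and $\ord E\ge0$. Suppose also that for every $\nu\in\F_{r^2}^*$, the character $\chi_\nu:P\to\F_2$ of $\sqrt{1+4[\nu]c}$ is nontrivial.

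Then there is a smaller closed disc, defined over $L$, over which $y_1^2=g$ has potentially good reduction. The $H^1_\dR$ of this cover is anti-invariant, has dimension $r$, and has the type $\beta$ given by $\Tr(\nu\beta)=\chi_\nu$.
\end{lem}

\begin{proof}
Note that $\delta(1+1/r)\le1$. Let $T_0$ be a root of
\[
T^{r^2}+T+c,
\]
so that $\ord T_0=-\delta/r^2$, and put $T=T_0+U$. On the disc $\ord U\ge0$, this polynomial is $\approx U^{r^2}+U$. Thus the disc contains all the roots and is defined over $L$. Reducing $\sigma T_0-T_0$ gives a homomorphism $\beta:P\to\F_{r^2}$.

Put $N=\sum_{i<2k}([\nu]T_0)^{2^i}$. Then $N^2+N\approx[\nu]c$, so $1+2N$ agrees with a square root of $1+4[\nu]c$ up to a term of valuation $>1$. Since $\sigma N-N$ reduces to $\Tr(\nu\beta(\sigma))$, we get $\Tr(\nu\beta)=\chi_\nu$. In particular, $\beta$ is surjective.

Let $f=T^{r+1}+cT^r+E$ and $b=\sum_{i<k}(T_0^rU)^{2^i}$. On the small disc, $E(T)\approx E(T_0)$ and
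\[
f(T)-f(T_0)\approx U^{r+1}+(T_0+c)U^r+T_0^rU\approx U^{r+1}+b^2+b .
\]
This difference has valuation at least $-\delta>-1$, while $\ord 4f(T_0)\ge1$. Hence the substitution
\[
y_1=\gamma\sqrt{1+4f(T_0)}\,(1+2b)(1+2Y)
\]
gives a smooth model with reduction
\begin{equation}\label{herm}
Y^2+Y=U^{r+1}.
\end{equation}
This curve has genus $r/2$ and one point at infinity. So its $H^1$ has dimension $r$, and $Y\mapsto Y+1$ acts on it by $-1$.

An element $\sigma\in P$ with $\beta(\sigma)=x$ acts on (\ref{herm}) by a lift of the translation $U\mapsto U+x$. Every such lift has the form
\[
Y\longmapsto Y+\sum_{i<k}(x^rU)^{2^i}+\text{constant},
\]
and its square is $Y\mapsto Y+Q(x)$. The lemma now follows from Proposition \ref{hk}(2).
\end{proof}

In both computations below we use
\begin{equation}\label{binom}
(1+u)^q-1\equiv u^q+2u^{q/2}\pmod{4u}.
\end{equation}

\subsection{The case $\xi\ne1$}

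Write $1/(w-1)=s_0+s_1\tau+\cdots$ and $z=s_0+s_0^2=\xi/(1-\xi)^2$. Then $s_1=-z/m$. On the disc $\ord\tau\ge2(q-1)/q^2$, both $\tau^{q+2}$ and $2\tau^{q/2+1}$ vanish modulo $4$. With $\gamma=1-s_0\tau^{q/2}$, congruence (\ref{binom}) gives
\[
g\equiv1-2s_0\tau^{q/2}-s_0\tau^q-s_1\tau^{q+1}
\equiv\gamma^2\bigl(1+[\bar z](\tau^q+\tau^{q+1})\bigr)\pmod 4 .
\]
Choose $\pi$ with $\pi^{q+1}=2$, the same for all $\xi$, and choose $\alpha_\xi\in\overline\F_2$ with $\alpha_\xi^{q+1}=\bar z$. Put $c=[\alpha_\xi]\pi^{-2}$ and $T=c\tau$. Then $\delta=2/(q+1)$, our disc is exactly $\ord T\ge-\delta/q^2$, and $g$ has the form (\ref{normal}) with $r=q$.

For $x\in\overline\F_2$, let $\kappa(x)$ be the character of $\sqrt{1+4[x]\pi^{-2}}$. We first regard it as a character of the wild inertia group of $\Q_2$. Units congruent to $1$ modulo $4$ have unramified square roots, so $\kappa$ is additive. For $x\ne0$ and $a=[x^{1/2}]/\pi$, we have
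\[
(1+4a^2)(1+4a)\equiv(1+2a)^2\pmod 4.
\]
Thus $\kappa(x)$ is also the character of the equation $X^2+X=a$. Its roots have valuation $-1/(2q+2)$, so $\kappa(x)$ is nontrivial.

Conjugation by inertia sends $\kappa(x)$ to $\kappa(\zeta x)$ with $\zeta\in\mu_{q+1}$, and every $\zeta$ arises from the inertia group of $K$. If $\kappa(x)$ vanished on $P$, it would be invariant under conjugation, because $K/\Q_2$ is abelian. This would force $x=0$. So $\kappa$ remains injective after restriction to $P$. Lemma \ref{tail} applies with $\chi_\nu=\kappa(\nu\alpha_\xi)$, and gives every assertion of Proposition \ref{discs} for $\xi\ne1$.

\subsection{The case $\xi=1$}

Now $q=2r\ge4$. Let $\zeta$ be a primitive $q$th root of unity. Then $\Delta=\zeta-1$ is a uniformizer of $K$, of valuation $1/r$. We use the coordinate $X$ given by
\[
\tau=\frac{\Delta}{1-X},\qquad \ord X\ge\frac{r-1}{r^3}.
\]
On this disc $w\ne1$, and $1+\tau=\zeta(1+u)$ with $u=\tau X/\zeta$. Both $u^q/\tau$ and $2\Delta^{r-1}X^{2r}$ have valuation at least $2+(r-2)/r^2\ge2$. Hence (\ref{binom}) gives
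\[
\frac{(1+\tau)^q-1}{\tau}\equiv2\Delta^{r-1}X^r(1-X)^{1-r}\equiv2\Delta^{r-1}(X^r+X^{r+1})\pmod 4 .
\]
This quantity has valuation at least $2-1/r$, and $\tau/(w-1)\equiv1\pmod\Delta$. Therefore
\[
g\equiv1+2\Delta^{r-1}(X^r+X^{r+1})\pmod4 .
\]
Choose $c$ with $c^{r+1}=\Delta^{r-1}/2$ and put $T=cX$. Then $\delta=1/(r(r+1))$, our disc is exactly $\ord T\ge-\delta/r^2$, and $g$ has the form (\ref{normal}) with $\gamma=1$.

The element $1/c$ is a uniformizer of the tame extension $L=K(c)$. So for $\nu\ne0$, the equation $Y^2+Y=[\nu]c$ defines a ramified quadratic extension of $L$, and $\chi_\nu$ is nontrivial. Thus Lemma \ref{tail} applies. Finally, the inertia group of $K$ multiplies $c$ by all the elements of $\mu_{r+1}$, which gives part (1). This completes the proof of Proposition \ref{discs}. \qed

\begin{thebibliography}{OSZ}

\bibitem[A]{A} S. Ahlgren, \emph{Gaussian hypergeometric series and combinatorial congruences}, in: Symbolic computation, number theory, special functions, physics and combinatorics, Dev. Math. 4, Kluwer, 2001.

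\bibitem[AO]{AO} S. Ahlgren and K. Ono, \emph{A Gaussian hypergeometric series evaluation and Ap\'ery number congruences}, J. Reine Angew. Math. \textbf{518} (2000).

\bibitem[Be]{Be} A. Beilinson, \emph{On the crystalline period map}, Camb. J. Math. \textbf{1} (2013).

\bibitem[CM]{CM} P. Chr\'etien and M. Matignon, \emph{Maximal monodromy in unequal characteristic}, arXiv:1110.1960.

\bibitem[CN1]{CN1} P. Colmez and W. Nizio\l, \emph{On $p$-adic comparison theorems for rigid analytic varieties, I}, M\"unster J. Math. \textbf{13} (2020); arXiv:1905.04721.

\bibitem[CN2]{CN2} P. Colmez and W. Nizio\l, \emph{On the cohomology of $p$-adic analytic spaces, I: The basic comparison theorem}, J. Algebraic Geom.; \emph{II: The $C_{\mathrm{st}}$-conjecture}, Duke Math. J.

\bibitem[D]{D} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

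\bibitem[EV]{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[Fo]{Fo} J.-M. Fontaine, \emph{Repr\'esentations $\ell$-adiques potentiellement semi-stables}, Ast\'erisque \textbf{223} (1994).

\bibitem[FOP]{FOP} S. Frechette, K. Ono and M. Papanikolas, \emph{Gaussian hypergeometric functions and traces of Hecke operators}, Int. Math. Res. Not. (2004).

\bibitem[G]{G} J. Greene, \emph{Hypergeometric functions over finite fields}, Trans. Amer. Math. Soc. \textbf{301} (1987).

\bibitem[K]{K} N. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton University Press, 1990.

\bibitem[Ki]{Ki} T. Kilbourn, \emph{An extension of the Ap\'ery number supercongruence}, Acta Arith. \textbf{123} (2006).

\bibitem[LM]{LM} C. Lehr and M. Matignon, \emph{Wild monodromy and automorphisms of curves}, Duke Math. J. \textbf{135} (2006).

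\bibitem[Mc]{Mc} J. McLaughlin, \emph{Some subgroups of $SL_n(\F_2)$}, Illinois J. Math. \textbf{13} (1969).

\bibitem[Mo]{Mo} E. Mortenson, \emph{A supercongruence conjecture of Rodriguez-Villegas for a certain truncated hypergeometric function}, J. Number Theory \textbf{99} (2003).

\bibitem[O]{O} K. Ono, \emph{Values of Gaussian hypergeometric series}, Trans. Amer. Math. Soc. \textbf{350} (1998).

\bibitem[OS]{OS} R. Osburn and C. Schneider, \emph{Gaussian hypergeometric series and supercongruences}, Math. Comp. \textbf{78} (2009).

\bibitem[OSZ]{OSZ} R. Osburn, A. Straub and W. Zudilin, \emph{A modular supercongruence for ${}_6F_5$: an Ap\'ery-like story}, Ann. Inst. Fourier \textbf{68} (2018).

\bibitem[RV1]{RV1} D. Roberts and F. Rodriguez Villegas, \emph{Hypergeometric supercongruences}, 2017 MATRIX Annals, Springer, 2019; arXiv:1803.10834.

\bibitem[RV2]{RV2} D. Roberts and F. Rodriguez Villegas, \emph{Hypergeometric motives}, Notices Amer. Math. Soc. \textbf{69} (2022).

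\bibitem[S]{S} N. Saavedra Rivano, \emph{Cat\'egories tannakiennes}, Lecture Notes in Math. 265, Springer, 1972.

\end{thebibliography}

\end{document}
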